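\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ka}{\overline{\kappa}}
\newcommand{\kb}{\underline{\kappa}}
\newcommand{\LP}{L^1_{\Phi_1}}

\begin{document}

\title{\textbf{A Short Proof of the Global Harnack Principle\\ for the Fast Diffusion Equation\\ on Bounded Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonnegative solutions of $u_t=\Delta u^m$, $0<m<1$, with zero boundary values on a smooth bounded domain of $\RR^N$, vanish at a finite time $T$. The Global Harnack Principle of Bonforte-Figalli bounds $u^m$ from above and below by the distance to the boundary times explicit powers of $T-t$, for every $m$.

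We give a short proof of this result. The main step uses the linear heat semigroup to estimate the time that a solution needs to halve its maximum. Adding these times over high dyadic levels gives the smoothing effects, and adding them over low levels gives the lower bound. The argument also improves the powers of $T-t$ in the subcritical regime, and it extends the range in which the constants are independent of the datum from $m>\frac{N-1}{N}$ to $m>\frac{N-1}{N+1}$.
\end{abstract}

\noindent{\bf Keywords.} Fast diffusion, Harnack inequalities, smoothing effects, extinction, heat semigroup.\\[1mm]
{\sc Mathematics Subject Classification.} 35K55, 35K67, 35B45.

\section{Introduction}

Let $\Omega\subset\RR^N$ be a bounded domain of class $C^{2,\alpha}$ and let $m\in(0,1)$. We study nonnegative solutions of the Cauchy-Dirichlet problem for the Fast Diffusion Equation,
\begin{equation}\label{CDP}\tag{CDP}
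\left\{\begin{array}{ll}
u_t=\Delta u^m &\quad\mbox{in }(0,\infty)\times\Omega,\\
u=0 &\quad\mbox{on }(0,\infty)\times\partial\Omega,\\
u(0,\cdot)=u_0 &\quad\mbox{in }\Omega.
\end{array}\right.
\end{equation}
Their behaviour near the extinction time $T$ has been investigated since the work of Berryman-Holland \cite{BH}. It is governed by the exponents
\[
\gamma:=\frac1{1-m},\qquad m_s:=\frac{N-2}{N+2},\qquad p_c:=\frac{N(1-m)}2,\qquad \vartheta_p:=\frac1{2(p-p_c)}.
\]
Note that $m>m_s$ if and only if $1+m>p_c$. We denote by $\Phi_1$ the first Dirichlet eigenfunction of $-\Delta$, which is comparable to the distance to $\partial\Omega$.

\medskip
\noindent\textbf{The Global Harnack Principle.} In the supercritical range $m>m_s$, DiBenedetto-Kwong-Vespri \cite{DKV} showed by barrier arguments that $u^m\asymp (T-t)^{m\gamma}\Phi_1$ near extinction. Bonforte-Figalli reached all values of $m$. In our notation, Theorems 8.18 and 8.20 of \cite{BF} state:

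\smallskip
\noindent\textit{Let $0\le u_0\in L^p(\Omega)$ with $p\ge1$ and $p>p_c$, and set $\delta:=2\vartheta_p[p-(1+m)]_+$. Then in $(0,T)\times\Omega$
\begin{equation}\label{GHP}\tag{GHP}
\kb[u_0,t]\,(T-t)^{\gamma(m+(p-2m+1)\delta)}\le\frac{u^m(t,x)}{\Phi_1(x)}\le\ka[u_0,t]\,(T-t)^{\gamma(m-\delta)},
\end{equation}
with explicit positive constants that do not depend on $t$ for $t\ge\frac23T$. If $m>\frac{N-1}N$ and $t\ge\varepsilon T$, the estimate holds with $\delta=0$ for all $0\le u_0\in\LP(\Omega)$, and the constants depend only on $m,N,\Omega,\varepsilon$.}
\smallskip

The proof in \cite{BF} is the only one we know for the whole range of $m$. It takes as input the weighted and unweighted smoothing effects, obtained beforehand by Moser iteration or by the Green function method \cite{BII}. It then derives extinction rates successively for the $H^{-1}$ norm, the $L^{1+m}$ norm, the Dirichlet energy, the $L^p$ norm and the $L^\infty$ norm. Finally it integrates a differential inequality for the weighted mass, separately in several ranges of $m$ and $t$. K\"onig-Yu \cite[Proposition 4.2]{KY} have also used the Green function method to treat fractional equations in the supercritical range.

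\medskip
\noindent\textbf{The idea of the proof.} Suppose that $u\le\mu$, and that the heat flow would bring $u$ well below $\mu$ in time $r$. The diffusivity at height $\mu$ is of order $\mu^{m-1}$, so the nonlinear flow should halve the bound $\mu$ in time $r\mu^{1-m}$. Lemma \ref{halving} proves this in a few lines. If the heat semigroup maps a space $X$ into $L^\infty$ with norm of order $r^{-a}$, the halving time is at most
\[
C\,\|u_0\|_X^{1/a}\,\mu^{1/\gamma-1/a}.
\]
Along dyadic levels these times form a geometric sequence. If $a<\gamma$, it is summable as $\mu\to\infty$, which is a smoothing effect. If $a>\gamma$, it is summable as $\mu\to0$, which bounds $T$ from above, or equivalently $\|u_0\|_X$ from below. Thus one lemma supplies both sides of \eqref{GHP}. No nonlinear smoothing or Harnack estimate is quoted.

\medskip
\noindent\textbf{Related work.} Several ingredients are borrowed, and we include their short proofs. Combining the dual equation with the time monotonicity of B\'enilan-Crandall \cite{BC} is an idea of Bonforte-V\'azquez \cite{BV}, brought to fast diffusion by Bonforte-Ibarrondo-Ispizua \cite{BII}; the two pointwise bounds in the proof of Proposition \ref{reduction} are those of \cite{BF}. Lemma \ref{decay} is also known \cite{BII,BF}. Its $H^{-1}$ part is a dual form of the Rayleigh quotient argument of \cite{BH}, see Bungert-Burger \cite{BB} for general homogeneous gradient flows. For $m>1$, Bonforte-Endal \cite{BE} deduced nonlinear smoothing from linear smoothing by means of the resolvent. The splitting of $(-\Delta)^{-1}$ into short and long heat times is familiar from semigroup proofs of Sobolev inequalities, and the use of dyadic levels goes back to De Giorgi. Our contribution is the halving lemma and its use in both directions.

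\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec.prelim} lists the standard facts that we use. Section \ref{sec.halving} contains the halving lemma and its two consequences, and Section \ref{sec.decay} contains two extinction rates. In Section \ref{sec.GHP} we prove the main results, Theorems \ref{GHP1} and \ref{GHP2}, and compare their exponents and constants with those of \cite{BF}.

\section{Solutions, time monotonicity, and linear estimates}\label{sec.prelim}

We write $P_r=e^{r\Delta}$ for the Dirichlet heat semigroup and $\G=(-\Delta)^{-1}=\int_0^\infty P_r\rd r$. We normalize $\int_\Omega\Phi_1=1$, denote by $\lambda_1$ the first eigenvalue, and set $\|f\|_{\LP}=\int_\Omega|f|\Phi_1$ and $\|f\|_{H^{-1}}^2=\int_\Omega f\,\G f$. Along a solution we abbreviate
\[
M(t)=\|u(t)\|_{L^\infty},\qquad L(t)=\|u(t)\|_{\LP},\qquad y(t)=\|u(t)\|_{H^{-1}},\qquad E(t)=\int_\Omega u^{1+m}(t),
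\]
and $T=\inf\{t\ge 0:u(t)=0\}$. The letters $c,C$ stand for positive constants depending only on $m,N,\Omega$, and on the parameters $p,a,\varepsilon$ when these are present.

\medskip
\noindent\textbf{The concept of solution.} As in \cite{BF}, a solution is a minimal weak dual solution. We need only the following facts from the existence theory, see \cite{Br1,Vaz} and \cite[Section 2.3]{BII}.
\begin{enumerate}[label=(S\arabic*),itemsep=1pt]
\item For bounded $u_0\ge0$, the semigroup solution $u\ge0$ belongs to $C([0,\infty);L^1)$ and its $L^q$ norms, $1\le q\le\infty$, do not increase. Ordered data give ordered solutions. The dual equation holds:
\begin{equation}\label{dual}
\int_s^tu^m(\sigma)\rd\sigma=\G\big[u(s)-u(t)\big],\qquad 0\le s<t.
\end{equation}
\item This solution is the gradient flow of $\frac1{1+m}\int_\Omega|u|^{1+m}$ in $H^{-1}$. Hence, by \cite[Th\'eor\`eme 3.2]{Br2}, the maps $t\mapsto u(t)\in H^{-1}$ and $E$ are locally Lipschitz for $t>0$, and $E'=-(1+m)\|u_t\|_{H^{-1}}^2$ almost everywhere.
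\item For $0\le u_0\in\LP$, the solution is the increasing limit of the solutions with data $\min\{u_0,k\}$. This extends the flow to a continuous contraction semigroup on the nonnegative functions of $\LP$.
\end{enumerate}
For bounded solutions, \eqref{dual} gives
\begin{equation}\label{derivs}
L'=-\lambda_1\int_\Omega u^m\Phi_1,\qquad \tfrac12(y^2)'=-E,
\end{equation}
so $L$ and $y$ do not increase either. Pointwise inequalities are proved almost everywhere in $\Omega$. They then hold everywhere, since bounded solutions are continuous for $t>0$ \cite{DiB}.

\medskip
\noindent\textbf{Time monotonicity.} For $\lambda>0$, the function $\lambda^{-\gamma}u(\lambda t,x)$ is again a solution. For $\lambda\ge1$ its datum is at most $u_0$, so by comparison it lies below $u$. This is the B\'enilan-Crandall estimate \cite{BC}:
\begin{equation}\label{BC}
t\mapsto t^{-\gamma}u(t,x)\quad\mbox{is non-increasing.}
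\end{equation}
Starting the flow at time $s$, we get $u(\sigma)\ge\big(\frac{\sigma-s}{t-s}\big)^\gamma u(t)$ for $s<\sigma<t$. Since $1+m\gamma=\gamma$, integration yields
\begin{equation}\label{average}
(1-m)(t-s)\,u^m(t)\le\int_s^tu^m(\sigma)\rd\sigma.
\end{equation}

\noindent\textbf{Linear estimates.} We use three classical boundary estimates: for $r>0$ and bounded $f\ge0$,
\begin{equation}\label{linear}
P_r1\le Cr^{-1/2}\Phi_1,\qquad \G1\le C\Phi_1,\qquad \G f\ge c\,\|f\|_{\LP}\Phi_1.
\end{equation}
For the first two see \cite{FSW,QS}. The third is the quantitative Hopf lemma \cite[Lemma 3.2]{BCa}. We also need
\begin{equation}\label{heat}
\|P_rf\|_{L^\infty}\le Cr^{-a}\|f\|_X\qquad\mbox{for all }r>0,
\end{equation}
for the following pairs $(X,a)$, which we call \emph{admissible}:
\[
X=L^p,\ \ a=\tfrac N{2p};\qquad\quad X=H^{-1},\ \ a=\tfrac{N+2}4;\qquad\quad X=\LP,\ \ \mbox{any }a\ge\tfrac{N+1}2.
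\]
Here $1\le p<\infty$. The first case holds because the Dirichlet heat kernel lies below the Gaussian. For the other two, write $P_r=P_{r/2}P_{r/2}$ and combine the first case with
\[
\|P_rf\|_{L^2}\le r^{-1/2}\|f\|_{H^{-1}},\qquad \|P_rf\|_{L^1}\le\int_\Omega|f|P_r1\le Cr^{-1/2}\|f\|_{\LP},
\]
which come from the spectral theorem and from \eqref{linear}. In the last case this gives $a=\frac{N+1}2$. Larger $a$ are allowed because $\|P_rf\|_{L^\infty}\le C\|P_{r-1}f\|_{\LP}\le Ce^{-\lambda_1r}\|f\|_{\LP}$ for $r\ge1$.

\section{Smoothing effects VS extinction in finite time}\label{sec.halving}

\begin{lem}[The halving time]\label{halving}
Let $(X,a)$ be admissible and let $u$ be the solution with bounded datum $0\le u_0\not\equiv0$. There is $C_0=C_0(m,N,\Omega,a)$ such that, for all $s\ge0$ and $\mu>0$,
\[
M(s)\le\mu\quad\Longrightarrow\quad M\big(s+h(\mu)\big)\le\frac\mu2,\qquad\mbox{where}\qquad h(\mu):=C_0\|u_0\|_X^{1/a}\mu^{1/\gamma-1/a}.
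\]
\end{lem}

\begin{proof}
The $X$ norm of $u$ does not increase, so \eqref{heat} gives $P_ru(\sigma)\le Kr^{-a}$ for all $\sigma\ge0$ and $r>0$, with $K=C\|u_0\|_X$. Let $h>0$ and $W=\int_s^{s+h}u^m(\sigma)\rd\sigma$. By \eqref{dual}, $W=\G f$ with $f=u(s)-u(s+h)\le\mu$. Splitting the integral that defines $\G$ at time $r$, we find
\[
W=\int_0^rP_\rho f\rd\rho+P_rW\le r\mu+h\,(Kr^{-a})^m.
\]
Here we used $P_r1\le1$ and its consequence $P_r(u^m)\le(P_ru)^m$, which is H\"older's inequality. By \eqref{average},
\[
(1-m)\,u^m(s+h)\le\frac{r\mu}h+(Kr^{-a})^m.
\]
Define $\eta>0$ by $2\eta^m=(1-m)2^{-m}$. Choose $r$ so that $Kr^{-a}=\eta\mu$, and then $h=r\mu/(\eta\mu)^m$. Both terms on the right equal $(\eta\mu)^m$, so $u(s+h)\le\mu/2$. The chosen time is $h=\eta^{-m-1/a}K^{1/a}\mu^{1-m-1/a}$, as claimed.
\end{proof}

\begin{prop}[Adding the halving times]\label{sum}
Let $(X,a)$ be admissible and $0\le u_0\in X\cap\LP$, $u_0\not\equiv 0$.
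\begin{enumerate}[label=\rm(\roman*),itemsep=1pt]
\item If $a<\gamma$, then $\,M(t)^{1-a/\gamma}\le C\,t^{-a}\|u_0\|_X\,$ for all $t>0$.
\item If $a>\gamma$ and $u_0$ is bounded, then $T<\infty$ and $\,T^a\le C\,\|u_0\|_X\,M(0)^{a/\gamma-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Truncating $u_0$ does not increase its $X$ norm, so by (S3) we may assume that $u_0$ is bounded. Given $\mu>0$, take $k\ge1$ with $M(0)\le2^k\mu$. By Lemma \ref{halving}, $M$ is at most $\mu$ after time $\sum_{j=1}^kh(2^j\mu)$. Since $h$ is a negative power, this sum is at most $Ch(\mu)$, whatever $k$ is. Now choose $\mu$ so that $Ch(\mu)=t$.

(ii) Let $\mu=M(0)$. Since $h$ is now a positive power, $\sum_{j\ge0}h(2^{-j}\mu)\le Ch(\mu)$. After this time $M\le2^{-j}\mu$ for every $j$. Hence $T\le Ch(\mu)$.
\end{proof}

By the semigroup property, both estimates can be applied with any $s\in[0,T)$ as initial time. For the three spaces, the condition $a<\gamma$ reads respectively
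\[
p>p_c,\qquad m>m_s,\qquad m>\tfrac{N-1}{N+1}\quad\big(\mbox{taking }a=\tfrac{N+1}2\big).
\]
In the first two cases $1-a/\gamma$ equals $1/(2p\vartheta_p)$ and $1/(4\vartheta_{1+m})$, and (i) recovers the known smoothing effects.

\section{Extinction rates for two weak norms}\label{sec.decay}

This section is needed for the matching powers of $T-t$ when $m>m_s$, although it holds for every $m$.

\begin{lem}[Decay of the $\LP$ and $H^{-1}$ norms]\label{decay}
Let $u$ be bounded for positive times, with $0<T<\infty$. Then $y^{1-m}$ is convex on $(0,T]$, and for $0<s\le t<T$
\[
L(t)\le C\,(T-t)^\gamma,\qquad y(t)\le y(s)\Big(\frac{T-t}{T-s}\Big)^\gamma.
\]
\end{lem}

\begin{proof}
By \eqref{derivs} and Jensen's inequality, $L'\ge-\lambda_1L^m$. Thus $(L^{1-m})'\ge-(1-m)\lambda_1$, and we integrate over $[t,T]$.

On $(0,T)$ we have $y>0$ and $yy'=-E$, so $y'$ is locally Lipschitz by (S2). Almost everywhere,
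\[
yy''+(y')^2=-E'=(1+m)\|u_t\|_{H^{-1}}^2\ge(1+m)(y')^2.
\]
Hence $(y^{1-m})''=(1-m)y^{-1-m}\big(yy''-m(y')^2\big)\ge0$. The convex function $y^{1-m}$ is continuous and vanishes at $T$, so it lies below its chord over $[s,T]$.
\end{proof}

\section{Global Harnack Principle up to the extinction time}\label{sec.GHP}

\subsection{Boundary estimates in terms of the maximum}

We set
\[
\nu:=2\quad\mbox{if }m>m_s,\qquad\qquad \nu:=\tfrac{(N+1)(1-m)}2\quad\mbox{if }m\le m_s.
\]
In both cases $\nu>1$ and $\nu\gamma\ge\frac{N+1}2$. Indeed, $2\gamma>\frac{N+2}2$ in the first case, and $\nu>p_c\ge1+m$ in the second.

\begin{prop}[Upper and lower boundary estimates]\label{reduction}
Let $u_0\not\equiv0$ and let $u$ be bounded for positive times. Then $0<T<\infty$, and for all $0<s<t<T$ and $x\in\Omega$
\begin{equation}\label{main}
c\,\Big(\frac tT\Big)^{m\gamma}\,\frac{(T-t)^{\nu\gamma-1}}{M(t)^{\nu-1}}\le\frac{u^m(t,x)}{\Phi_1(x)}\le C\,\frac{M(s)}{t-s}.
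\end{equation}
\end{prop}

\begin{proof}
By continuity in $\LP$ we have $T>0$. Proposition \ref{sum}(ii) with $X=\LP$ and $a=\nu\gamma$, started at any $t\in(0,T)$, shows that $T<\infty$ and
\[
(T-t)^{\nu\gamma}\le C\,L(t)\,M(t)^{\nu-1}.
\]
By \eqref{linear}, \eqref{dual} and \eqref{BC},
\[
c\,L(t)\,\Phi_1\le\G u(t)=\int_t^Tu^m(\sigma)\rd\sigma\le(T-t)\Big(\frac Tt\Big)^{m\gamma}u^m(t).
\]
These two inequalities give the lower bound. For the upper bound, \eqref{average}, \eqref{dual} and \eqref{linear} give
\[
(1-m)(t-s)\,u^m(t)\le\G u(s)\le C\,M(s)\,\Phi_1.\qedhere
\]
\end{proof}

\subsection{The main results}

It remains to insert upper bounds for $M$ into \eqref{main}. Each of the three admissible spaces provides one.

\begin{thm}[Global Harnack Principle for $L^p$ data]\label{GHP1}
Let $m\in(0,1)$ and $0\le u_0\in L^p(\Omega)$, $u_0\not\equiv0$, with $1\le p<\infty$ and $p>p_c$. Then $0<T<\infty$. Set $H:=\big(T^{-\gamma}\|u_0\|_{L^p}\big)^{2p\vartheta_p}$.
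\begin{enumerate}[label=\rm(\roman*),itemsep=1pt]
\item For all $0<t<T$ and $x\in\Omega$,
\begin{equation}\label{allm}
c\,H^{1-\nu}\Big(\frac tT\Big)^{m\gamma+(\nu-1)N\vartheta_p}\Big(1-\frac tT\Big)^{\nu\gamma-1}
\le\frac{u^m(t,x)}{T^{m\gamma}\,\Phi_1(x)}\le C\,H\Big(\frac Tt\Big)^{1+N\vartheta_p}.
\end{equation}
\item If $m>m_s$, then for all $\frac23T\le t<T$ and $x\in\Omega$,
\begin{equation}\label{super}
c\,\Lambda^{-1}(T-t)^{m\gamma}\le\frac{u^m(t,x)}{\Phi_1(x)}\le C\,\Lambda\,(T-t)^{m\gamma},
\end{equation}
where $\Lambda:=\big(T^{-\gamma}\|u(T/3)\|_{H^{-1}}\big)^{4\vartheta_{1+m}}\le CH^{4\vartheta_{1+m}}$.
\item In particular \eqref{GHP} holds, with constants that are independent of $t$ for $t\ge\frac23T$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{sum}(i) with $X=L^p$, the solution is bounded for positive times, so Proposition \ref{reduction} applies. Replacing $u$ by $T^{-\gamma}u(Tt,x)$, we assume that $T=1$.

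\smallskip
\noindent$\bullet$ \textsc{Step 1.} \textit{Proof of (i).} The same smoothing effect reads $M(t)\le CHt^{-N\vartheta_p}$. Insert it into \eqref{main} with $s=t/2$.

\smallskip
\noindent$\bullet$ \textsc{Step 2.} \textit{Proof of (ii).} Take $X=H^{-1}$ and $a=\frac{N+2}4<\gamma$. For $\frac12\le t<1$ let $s=t-\frac{1-t}3\ge\frac13$. Proposition \ref{sum}(i) and Lemma \ref{decay} give
\[
M(t)^{1-a/\gamma}\le C\,(t-s)^{-a}\,y(s)\le C\,y(\tfrac13)\,(1-t)^{\gamma-a},\qquad\mbox{that is,}\qquad M(t)\le C\Lambda(1-t)^\gamma.
\]
For $t\ge\frac23$, insert this into \eqref{main} with $s=t-\frac{1-t}2\ge\frac12$. Since $\nu=2$ and $\gamma-1=m\gamma$, we obtain \eqref{super}. The bound on $\Lambda$ follows from $y(\frac13)\le CM(\frac13)\le CH$.

\smallskip
\noindent$\bullet$ \textsc{Step 3.} \textit{Proof of (iii).} For $t<\frac23$ the powers of $1-t$ play no role, and \eqref{allm} suffices. Let $t\ge\frac23$. If $m>m_s$, then \eqref{super} implies \eqref{GHP} because $\delta\ge0$. If $m\le m_s$, then $p>p_c\ge1+m$, so $\delta=\frac{p-1-m}{p-p_c}\ge1$. The exponents in \eqref{GHP} then satisfy
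\begin{equation}\label{exponents}
\gamma(m-\delta)\le-1,\qquad \gamma\big(m+(p-2m+1)\delta\big)\ge p\gamma+1>\tfrac N2+1.
\end{equation}
The corresponding exponents in \eqref{allm} are $0$ and $\nu\gamma-1=\frac{N-1}2$, so \eqref{allm} implies \eqref{GHP}.
\end{proof}

\begin{thm}[Global Harnack Principle with universal constants]\label{GHP2}
Let $\frac{N-1}{N+1}<m<1$ and $0\le u_0\in\LP(\Omega)$, $u_0\not\equiv0$. Then $0<T<\infty$. For every $\varepsilon\in(0,1)$ there are $c,C>0$, depending only on $m,N,\Omega,\varepsilon$, such that
\[
c\,(T-t)^{m\gamma}\le\frac{u^m(t,x)}{\Phi_1(x)}\le C\,(T-t)^{m\gamma}\qquad\mbox{for all }\varepsilon T\le t<T,\ x\in\Omega.
\]
\end{thm}

\begin{proof}
Take $X=\LP$ and $a=\frac{N+1}2<\gamma$. By Proposition \ref{sum}(i), $u$ is bounded for positive times, and as before we may assume that $T=1$. For $\frac\varepsilon2\le t<1$ let $s=t-\frac\varepsilon2(1-t)>0$. Proposition \ref{sum}(i) and Lemma \ref{decay} give
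\[
M(t)^{1-a/\gamma}\le C\,(t-s)^{-a}L(s)\le C\,(1-t)^{\gamma-a},\qquad\mbox{that is,}\qquad M(t)\le C(1-t)^\gamma.
\]
If $t\ge\varepsilon$, then $s\ge\frac\varepsilon2$, so this bound applies both at $s$ and at $t$. Insert it into \eqref{main}, where $\nu=2$ because $\frac{N-1}{N+1}>m_s$.
\end{proof}

Since $\frac{N-1}{N+1}\le\frac{N-1}N$, this completes the proof of both results quoted in the Introduction. After multiplication by $\Phi_1$, all the estimates extend to $x\in\partial\Omega$ and to $t=T$, where $u=0$.

\begin{rem}[The subcritical exponents]
For $m\le m_s$ and $t\ge\frac23T$ we have shown that
\[
(T-t)^{\frac{N-1}2}\lesssim\frac{u^m(t,x)}{\Phi_1(x)}\lesssim1.
\]
By \eqref{exponents}, both sides improve on \eqref{GHP}. We do not claim that these powers are optimal. At $m=m_s$ one has $\delta=1$ for every $p>p_c$. Hence the estimate with an arbitrarily small loss mentioned in \cite[Remark 8.19(ii)]{BF} is not a case of \eqref{GHP}, and we do not address it.
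\end{rem}

\subsection{Comparison of the explicit constants}

Our constants depend on the datum only through $T$ and $\|u_0\|_{L^p}$. Those of \cite{BF} are written, for large times, in terms of the quotient $\Q:=E(0)/y(0)^{1+m}$, which requires $u_0\in L^{1+m}\cap H^{-1}$. We check that this form follows as well. Normalize $T=1$. Up to factors depending on $m,p,N,\Omega$, the constants of \cite[Theorem 8.18]{BF} are\footnote{In \cite{BF} the powers of $\Q$ are printed with $4m$ in place of $4$. The factor $m$ enters in the statement of Lemma 8.5 there, which has $\Q^{2m/(1-m)}$, whereas its proof gives $\Q^{2/(1-m)}$. We treat this as a misprint and use the value given by the proof.}
\[
\begin{array}{lll}
t<\tfrac23: &\quad\ka=Ht^{-\gamma-N\vartheta_p}, &\quad\kb=t^{m\gamma}\,\ka^{\,-(p-m+1)};\\[2mm]
t\ge\tfrac23: &\quad\ka=\Q^{4\gamma\vartheta_p}H^\delta, &\quad\kb=\begin{cases}\ka^{\,-(p-2m+1)}&\mbox{if }m\le m_s,\\ \Q^{-4\gamma(2-m)\vartheta_{1+m}}&\mbox{if }m>m_s.\end{cases}
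\end{array}
\]
For $m>\frac{N-1}N$ and $t\ge\frac23$ they are universal, which is covered by Theorem \ref{GHP2}.

\medskip
\noindent\textit{Small times.} Taking $t=\frac12$ in \eqref{allm} shows that $H\ge c$. Since $\gamma>1$ and $\nu-1\le p-m+1$, the first line follows from \eqref{allm}.

\medskip
\noindent\textit{Large times.} The quotient $E/y^{1+m}=-\gamma(y^{1-m})'$ is non-increasing by Lemma \ref{decay}. It is at most $\Q$, because $E(t)\le E(0)$ and $y(0)\le\liminf_{t\to0}y(t)$. Integrating up to $T=1$, we get
\[
y(\tfrac13)\le\Q^\gamma,\qquad E(\tfrac13)\le\Q\,y(\tfrac13)^{1+m}\le\Q^{2\gamma}.
\]

If $m\le m_s$, the $L^p$ smoothing effect started at time $\frac13$ gives
\[
M(\tfrac12)\le C\big(M(\tfrac13)^{p-1-m}E(\tfrac13)\big)^{2\vartheta_p}\le C\,\ka.
\]
Then \eqref{main} with $s=\frac12$ yields $c\,\ka^{\,1-\nu}(1-t)^{\frac{N-1}2}\le u^m/\Phi_1\le C\,\ka$ for $t\ge\frac23$. In particular $\ka\ge c$. We conclude by \eqref{exponents} and $\nu-1\le p-2m+1$.

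If $m>m_s$, then $\Lambda\le\Q^{4\gamma\vartheta_{1+m}}$, and $\Q\ge c$ by the embedding $L^{1+m}\subset H^{-1}$. So \eqref{super} gives the lower bound. It also gives the upper bound when $p\le1+m$, since then $\vartheta_{1+m}\le\vartheta_p$. When $p>1+m$ we have $1-\delta=\vartheta_p/\vartheta_{1+m}\in(0,1)$, and the upper bounds in \eqref{super} and \eqref{allm} combine into
\[
\frac{u^m}{\Phi_1}\le C\big(\Lambda(1-t)^{m\gamma}\big)^{1-\delta}H^\delta\le C\,\ka\,(1-t)^{\gamma(m-\delta)}.
\]

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{BC} P. B\'enilan, M. G. Crandall, \textit{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BH} J. G. Berryman, C. J. Holland, \textit{Stability of the separable solution for fast diffusion}, Arch. Rational Mech. Anal. 74 (1980), 379--388.

\bibitem{BE} M. Bonforte, J. Endal, \textit{Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities}, J. Funct. Anal. 284 (2023); arXiv:2205.06850.

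\bibitem{BF} M. Bonforte, A. Figalli, \textit{The Cauchy-Dirichlet problem for the fast diffusion equation on bounded domains}, Nonlinear Anal. 239 (2024). Numbering refers to arXiv:2308.08394.

\bibitem{BII} M. Bonforte, P. Ibarrondo, M. Ispizua, \textit{The Cauchy-Dirichlet problem for singular nonlocal diffusions on bounded domains}, Discrete Contin. Dyn. Syst. 43 (2023); arXiv:2203.12545.

\bibitem{BV} M. Bonforte, J. L. V\'azquez, \textit{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015), 317--362.

\bibitem{Br1} H. Brezis, \textit{Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations}, in: Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 101--156.

\bibitem{Br2} H. Brezis, \textit{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

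\bibitem{BCa} H. Brezis, X. Cabr\'e, \textit{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.

\bibitem{BB} L. Bungert, M. Burger, \textit{Asymptotic profiles of nonlinear homogeneous evolution equations of gradient flow type}, J. Evol. Equ. 20 (2020); arXiv:1906.09856.

\bibitem{DiB} E. DiBenedetto, \textit{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. 32 (1983), 83--118.

\bibitem{DKV} E. DiBenedetto, Y. C. Kwong, V. Vespri, \textit{Local space-analyticity of solutions of certain singular parabolic equations}, Indiana Univ. Math. J. 40 (1991), 741--765.

\bibitem{FSW} M. Fila, P. Souplet, F. B. Weissler, \textit{Linear and nonlinear heat equations in $L^q_\delta$ spaces and universal bounds for global solutions}, Math. Ann. 320 (2001), 87--113.

\bibitem{KY} T. K\"onig, M. Yu, \textit{Sharp extinction rates for positive solutions of fast diffusion equations}, arXiv:2411.04783.

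\bibitem{QS} P. Quittner, P. Souplet, \textit{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem{Vaz} J. L. V\'azquez, \textit{The Porous Medium Equation. Mathematical Theory}, Oxford Univ. Press, 2007.

\end{thebibliography}

\end{document}
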